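\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newcommand\rmlabel{\upshape({\itshape\roman*\,\/})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\slack}{sl}

\begin{document}

\title[The perturbed threshold for powers of tight Hamilton cycles]{The threshold for powers of tight Hamilton cycles in randomly perturbed hypergraphs of small linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $k\ge3$, $r\ge1$ and $0<\alpha\le\alpha_0(k,r)$, we determine up to a constant factor how large $p$ must be so that adding $G^{(k)}(n,p)$ to any $k$-uniform hypergraph of minimum codegree at least $\alpha n$ creates the $r^{th}$ power of a tight Hamilton cycle with high probability.
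For $r\ge3$ the threshold is $n^{-(1-\alpha)/((1-k\alpha)D)}$, where $D=\binom{k+r-2}{k-1}$.
For $r\le2$ the exponent is a step function of $\alpha$, and a fractional power of $\log n$ appears at each jump.
This gives the optimal exponent in a theorem of Chang, Han, and Thoma.
We also obtain the threshold under every other minimum degree condition and under a bound on the number of edges alone.
In each case the space barrier is extremal, and we show that this fails for larger $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge 3$ vertices.
When the degree is smaller, one may ask how many random edges make up for the shortfall.
We study this question for powers of cycles in hypergraphs.

A \emph{$k$-graph} $H$ is a family of $k$-subsets, called edges, of a vertex set $V$.
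For $0\le d\le k-1$, the \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a $d$-subset of $V$.
Thus $\delta_0(H)$ is the number of edges and $\delta_{k-1}(H)$ is the \emph{minimum codegree}.
We write $G^{(k)}(n,p)$ for the binomial random $k$-graph, and \emph{a.a.s.} means with probability tending to $1$ as $n\to\infty$.

\subsection{Powers of tight cycles}
For $k\ge2$ and $r\ge1$, put
\[
h=k+r-2,\qquad D=\binom{h}{k-1},\qquad \kappa=\frac{(k-1)(k+r-1)}{k},\qquad g(b)=D(b-\kappa).
\]
Given a cyclic ordering of a vertex set, the \emph{$(k,r)$-cycle}, or \emph{$r^{th}$ power of a tight cycle}, consists of all $k$-sets that lie within $h+1$ consecutive vertices.
On $n$ vertices, with $n$ large, it has $Dn$ edges and every vertex has degree $kD$.
The \emph{$(k,r)$-path} $P_b$ on $b$ vertices is defined in the same way from a linear ordering, and it has $g(b)$ edges when $b\ge h$.

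The codegree that forces a tight Hamilton cycle is $(1/2+o(1))n$, by a theorem of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.
For $k\ge3$ and $r\ge2$, sufficient conditions appear in~\cite{BR,PSS}, but the optimal codegree is not known in general.
In $G^{(k)}(n,p)$ with $k\ge3$, the threshold for a spanning $(k,r)$-cycle is $n^{-1/D}$, as shown by Dudek and Frieze~\cite{DF} for $r=1$ and by Parczyk and Person~\cite{PP} for $r\ge2$.

\subsection{Randomly perturbed $k$-graphs}
Bohman, Frieze, and Martin~\cite{BFM} began the study of the union of a dense graph and a random graph.
For spanning $(k,r)$-cycles, a dense deterministic part lowers the threshold by a power of $n$.
This was shown by B\"ottcher, Montgomery, Parczyk, and Person~\cite{BMPP} for $k=2$ and $r\ge2$, and by McDowell and Mycroft~\cite{MM} and Han and Zhao~\cite{HZ} for $k\ge3$ and $r=1$.
In the remaining cases, Bedenknecht, Han, Kohayakawa, and Mota~\cite{BHKM} proved it for large codegree, and the general statement is as follows.

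\begin{theorem}[Chang, Han, and Thoma~\cite{CHT}]\label{thm:CHT}
Let $k\ge3$, $r\ge2$ and $\alpha>0$. For some $\varepsilon>0$, if $H$ is an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge\alpha n$ and $p\ge n^{-1/D-\varepsilon}$, then a.a.s.\ $H\cup G^{(k)}(n,p)$ contains a spanning $(k,r)$-cycle.
\end{theorem}

It is also shown in~\cite{CHT} that $\varepsilon$ is at most $(1+o(1))(k+r-1)\alpha/D$ as $\alpha\to0$, while the proof there gives a weak lower bound.
Han, Im, Wang, and Zhang~\cite{HIWZ} later replaced the codegree condition by positive edge density.
To our knowledge, the best exponent for small $\alpha$ has been found only for squares of cycles in graphs, where B\"ottcher, Parczyk, Sgueglia, and Skokan~\cite{BPSS} completed the determination of the threshold for all $\alpha$.
Results on higher powers in graphs of larger minimum degree can be found in~\cite{ADR,NP}.

The natural obstruction is the \emph{space barrier} $H_{n,a}$, whose edges are all the $k$-subsets of an $n$-set that meet a fixed set of $a$ vertices.
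We prove that it is the worst host when $a/n$ is small.
Given $\alpha$, let $s$ be the integer with $\frac1{s+1}\le\alpha<\frac1s$, and define
\[
\hat p=\begin{cases}
n^{-\frac{1-\alpha}{D(1-k\alpha)}} &\text{if } r\ge3 \quad\text{(Case I)},\\[3pt]
n^{-\frac{s-1}{g(s)}} &\text{if } r\le2 \text{ and } \alpha>\frac1{s+1}\quad\text{(Case II)},\\[3pt]
n^{-\frac{s-1}{g(s)}}(\log n)^{\frac1{g(s)}} &\text{if } r\le2 \text{ and } \alpha=\frac1{s+1}\quad\text{(Case III)}.
\end{cases}
\]

\begin{theorem}[Main result]\label{main}
Let $k\ge2$ and $r\ge1$ with $(k,r)\notin\{(2,1),(2,3)\}$, and let $0<\alpha\le(8k^3D)^{-5}$.
There are $C,c>0$ such that the following holds with $a=\lceil\alpha n\rceil$.
\begin{enumerate}[label=\rmlabel]
\item Let $H$ be an $n$-vertex $k$-graph which, for some $0\le d\le k-1$, satisfies
\begin{equation}\label{eq:deg}
\delta_d(H)\ge\delta_d(H_{n,a})=\binom{n-d}{k-d}-\binom{n-a-d}{k-d}.
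\end{equation}
If $p\ge C\hat p$, then a.a.s.\ $H\cup G^{(k)}(n,p)$ contains a spanning $(k,r)$-cycle.
\item If $p\le c\hat p$, then a.a.s.\ $H_{n,a}\cup G^{(k)}(n,p)$ contains no spanning $(k,r)$-cycle.
\end{enumerate}
\end{theorem}

For $d=k-1$, condition~\eqref{eq:deg} is exactly $\delta_{k-1}(H)\ge\alpha n$.
So for small $\alpha$, the supremum of the admissible values of $\varepsilon$ in Theorem~\ref{thm:CHT} is
\[
\frac{(k-1)\alpha}{(1-k\alpha)D}\quad\text{if } r\ge3,\qquad\text{and}\qquad \frac{k^2-k-1}{k(ks-k^2+1)}\quad\text{if } r=2.
\]
By monotonicity, Theorem~\ref{thm:CHT} therefore holds for all $\alpha\in(0,1)$ with $\varepsilon$ linear in $\alpha$.
The case $d=0$ is an optimal form of the density result of~\cite{HIWZ} for small densities.
For $k=r=2$ and $d=1$ we recover the thresholds of~\cite{BPSS} for small $\alpha$.
The jumps found there persist for $r\le2$ in every uniformity, but they disappear in Case~I.

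We do not determine the threshold for larger $\alpha$.
A complete answer would include the optimal codegree that forces a spanning $(k,r)$-cycle with no random edges.
One might hope that the space barrier at least remains the worst host, but this is false.

\begin{proposition}\label{prop:fail}
Let $a=\lceil\alpha n\rceil$ and let $n$ be large.
\begin{enumerate}[label=\rmlabel]
\item Let $k\ge3$ and $r\ge2$, and let $\alpha$ lie in the nonempty interval $\big[\frac r{h+1},1-\frac h{r(h+1)}\big)$. Then $H_{n,a}$ contains a spanning $(k,r)$-cycle, but some $H$ with $\delta_{k-1}(H)\ge\alpha n$ does not.
\item Let $k\ge8$, $r=2$ and $\frac1{k+1}\le\alpha<\frac18$. Then a.a.s.\ $H_{n,a}\cup G^{(k)}(n,p)$ contains a spanning $(k,2)$-cycle whenever $pn\to\infty$. However, for some $H$ with $\delta_{k-1}(H)\ge\alpha n$, a.a.s.\ $H\cup G^{(k)}(n,p)$ contains none if $p\le n^{-2/3}/2$.
\end{enumerate}
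\end{proposition}

In Section~\ref{s2} we state four lemmas and deduce Theorem~\ref{main}(i) from them.
Section~\ref{s3} contains two counting statements, and Sections~\ref{s4} and~\ref{s5} prove the lemmas.
Theorem~\ref{main}(ii) and Proposition~\ref{prop:fail} are proved in Section~\ref{s6}.

\section{Outline of the Proof of Theorem~\ref{main}}\label{s2}

\subsection{Notation}
Fix $k,r,\alpha$ as in Theorem~\ref{main}.
All constants may depend on these, but not on $H$ or $n$, and $n$ is large.
Put
\[
m=\frac{D(1-k\alpha)}{1-\alpha},\quad \ell=\frac1\alpha\quad\text{if } r\ge3,
\qquad\qquad m=\frac{g(s)}{s-1},\quad \ell=s+1\quad\text{if } r\le2,
\]
and
\[
q=n^{-1/m},\qquad \lambda=D-m,\qquad \Lambda=D\min\{k-1,\kappa-1\},\qquad \eta=\frac1{8k^3D},\qquad \xi=\frac{\eta^2}{24}.
\]
Note that $\kappa D=hD-\binom hk$ is an integer.
Our assumption on $(k,r)$ gives $\kappa>k$ if $r\ge3$, and $1<\kappa<k$ if $r\le2$. Hence
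\begin{equation}\label{eq:lambda}
\begin{aligned}
\Lambda&=(k-1)D\le(\kappa-1)D-1, &\lambda&=\Lambda/(\ell-1) &&\text{if } r\ge3,\\
\Lambda&=(\kappa-1)D\le(k-1)D-1, &\lambda&=\Lambda/(\ell-2) &&\text{if } r\le2.
\end{aligned}
\end{equation}
Our numerical estimates follow from $2\le h\le kD$, $1\le\Lambda\le kD\le1/(32\eta)$ and $\ell\ge1/\alpha\ge\eta^{-5}$.
In particular,
\begin{equation}\label{eq:small}
\lambda\ell\le\Lambda+2\lambda\qquad\text{and}\qquad 6h^2\lambda\le\xi/4.
\end{equation}

We regard a set $J$ of edges as a $k$-graph without isolated vertices, and write $v_J$, $e_J$ and $c_J$ for its numbers of vertices, edges and components.
Its \emph{slack} is
\[
\slack(J)=m(v_J-c_J)-e_J.
\]
Slack is additive over components, and $n^{c_J-v_J}=q^{e_J+\slack(J)}$.

\subsection{New ideas in the proof}
The proof in~\cite{CHT} builds the cycle piece by piece, by connecting and absorbing.
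We instead choose the whole cyclic ordering at random, in such a way that many edges of the cycle lie in $H$.
We then show that the remaining edges form a spread set, in the sense of~\cite{FKNP}.
Spread distributions on embeddings were developed in~\cite{PSSS,KMP,JLS}, and Nenadov and Pham~\cite{NP} applied them to perturbed graphs.

The main task is to make every host as useful as the space barrier.
We place special vertices, called centres, along the cycle.
A centre all of whose $kD$ edges lie in $H$ pays for $\ell$ positions of the cycle, and these are the centres that the space barrier provides.
It turns out that a centre with only $j\le\Lambda$ edges in $H$ still pays for about $j\ell/\Lambda$ positions.
A vertex whose link has density $\rho$ supplies $\rho kD$ edges on average, and $kD>\Lambda$.
So spreading the edges of $H$ over more vertices can only help.
We arrange the centres in random order, which keeps the distribution spread even when only a few centres are of the second kind.

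There are two lower bounds: one counts all the missing edges, and the other counts those between two consecutive centres.
For small $\alpha$, the first is stronger when $\kappa>k$ and the second when $\kappa<k$.
They tie when $(k,r)=(2,3)$, which is why we exclude this pair.
When $\kappa<k$, the paths between consecutive centres have no slack.
In Case~II we allow a few of them to miss an edge, and repair these with spare vertices.
In Case~III we treat each path as a single random element, using a coupling due to Riordan~\cite{Riordan}.

\subsection{Proof of Theorem~\ref{main}(i)}
We first describe the orderings that we use.

\begin{definition}\label{def:arr}
An \emph{arrangement} in $H$ is a cyclic ordering of $n'\ge n/2$ vertices of $H$, which we identify with $\ZZ_{n'}$, together with \emph{centres} $z_1,\dots,z_N\in\ZZ_{n'}$, indexed cyclically.
Each centre $z_i$ is labelled \emph{full} or \emph{partial} and has a \emph{weight} $\omega_i\in[\eta,1]$, with $\omega_i=1$ if it is full.
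We require the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} We have $z_i=\lfloor t_1+\dots+t_{i-1}\rfloor$ for reals $t_1,\dots,t_N$ with sum $n'$ such that $6h^2\le t_i\le\ell\omega_i$. Moreover, $t_i\le\ell(\omega_i-\xi)$ unless both $z_i$ and $z_{i+1}$ are full.
\item\label{A2} Of the $kD$ edges through $z_i$ in the $(k,r)$-cycle on $\ZZ_{n'}$, all lie in $H$ if $z_i$ is full, and at least $\Lambda\omega_i$ lie in $H$ if $z_i$ is partial.
\end{enumerate}
The \emph{remainder} $R$ is obtained from this cycle by deleting the edges of $H$ that contain a centre.
If $r\le2$, then consecutive centres are at distance at most $s+1$.
When two consecutive full centres are at distance exactly $s+1$, the copy of $P_s$ between them is called a \emph{block}.
\end{definition}

\begin{lemma}[Ordering Lemma]\label{lem:ord}
There are $K,\gamma>0$ such that every $H$ satisfying~\eqref{eq:deg} has a random arrangement with the following properties.
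\begin{enumerate}[label=\rmlabel]
\item For every set $J$ of edges, $\PP[J\subseteq R]\le K^{e_J}n^{c_J-v_J}$.
\item In Cases I and III, the arrangement uses all the vertices. In Case II, one edge of each block is marked as \emph{critical}, and $H\cup R'$ contains a spanning $(k,r)$-cycle whenever $R'$ is obtained from $R$ by deleting at most $\gamma n$ critical edges.
\end{enumerate}
\end{lemma}

\begin{lemma}[Sparsity Lemma]\label{lem:spa}
There is $\theta>0$ such that the following holds for every arrangement and every nonempty connected $J\subseteq R$.
\begin{enumerate}[label=\rmlabel]
\item If $r\ge3$, then either $\slack(J)\ge1/2$, or $v_J\ge n/(3h)$ and $\slack(J)\ge-D$.
\item If $r\le2$, then $\slack(J)=0$ when $J$ is a block, and $\slack(J)\ge\theta e_J$ otherwise.
\end{enumerate}
\end{lemma}

The last two lemmas adapt known tools.
In the first, parts (i) and (ii) are versions of the theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}, and part (iii) follows the method of Kahn, Narayanan, and Park~\cite{KNP} and Spiro~\cite{Spiro}.

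\begin{lemma}[Sprinkling Lemma]\label{lem:spr}
Let $\cF$ be an increasing family of subsets of a finite set $X$, and let $S$ be a random subset of $X$ with $|S|\le Dn$.
For (i) and (ii), suppose that $S\in\cF$ always, and that $\PP[J\subseteq S]\le\prod_{x\in J}q_x$ for all $J\subseteq X$, where $0<q_x\le(\log n)^{-2}$.
Let $W_L$ contain each $x\in X$ with probability $Lq_x$, independently of the other elements and of $S$.
\begin{enumerate}[label=\rmlabel]
\item For every $\gamma>0$ there is a constant $L$ such that a.a.s.\ $W_L\cup T\in\cF$ for some $T\subseteq S$ with $|T|\le\gamma n$.
\item There is a constant $L$ such that a.a.s.\ $W_{L\log n}\in\cF$.
\item Suppose instead that $X=\binom Vk$ with $|V|=n$, that $S$ has maximum degree at most $kD$, and that $\PP[J\subseteq S]\le(Kq)^{e_J}n^{-\beta c_J}$ for all $J$, where $K,\beta>0$ are constants. Then there is a constant $L$ such that $\PP[G^{(k)}(n,Lq)\in\cF]\ge\PP[S\in\cF]-o(1)$, uniformly in $\cF$.
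\end{enumerate}
\end{lemma}

\begin{lemma}[Coupling Lemma]\label{lem:cou}
Let $r\le2$, and let $\mathcal P$ be the set of copies of $P_s$ in the complete $k$-graph on $n$ vertices.
There is $\zeta>0$ such that the following holds for $p\le q\log n$.
Let $\mathcal Q$ contain each member of $\mathcal P$ independently with probability $\zeta p^{g(s)}$.
Then $\mathcal Q$ can be coupled with $G^{(k)}(n,p)$ so that a.a.s.\ all members of $\mathcal Q$ are subgraphs of $G^{(k)}(n,p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Take the random arrangement given by Lemma~\ref{lem:ord}. Then
\begin{equation}\label{eq:spread}
\PP[J\subseteq R]\le(Kq)^{e_J}q^{\slack(J)}
\end{equation}
for every $J$.
Whenever the probability on the left is positive, Lemma~\ref{lem:spa} applies to the components of $J$.
It suffices to find the cycle in the union of $H$ and a bounded number of independent random $k$-graphs, each with edge probability $O(\hat p)$.

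\smallskip\noindent\textbf{Case I.}
A component with slack less than $1/2$ has at least $n/(3hk)$ edges, and $q^{-D-1/2}\le2^{n/(3hk)}$.
So~\eqref{eq:spread} gives $\PP[J\subseteq R]\le(2Kq)^{e_J}q^{c_J/2}$.
Apply Lemma~\ref{lem:spr}(iii) with $S=R$, where $\cF$ is the family of those $G$ for which $H\cup G$ contains a spanning $(k,r)$-cycle.
Since $R\in\cF$ always, we are done.

\smallskip\noindent\textbf{Case II.}
Let $R_1$ be the set of critical edges and let $R_0=R\setminus R_1$.
Put $X=\binom Vk\times\{0,1\}$ and $S=(R_0\times\{0\})\cup(R_1\times\{1\})$, and let $\cF$ consist of the supersets of the possible values of $S$.
No subgraph of $R$ has negative slack, so Lemma~\ref{lem:spr}(i) applies with $q_x=Kq$.
We view $W_L$ as a pair $G_0,G_1$ of independent copies of $G^{(k)}(n,LKq)$.
Then a.a.s.\ there are $T_0\subseteq R_0$ and $T_1\subseteq R_1$ with $|T_1|\le\gamma n$, and a possible value $(R_0',R_1')$ of $(R_0,R_1)$, such that
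\[
R_0'\subseteq G_0\cup T_0\qquad\text{and}\qquad R_1'\subseteq G_1\cup T_1.
\]
By Lemma~\ref{lem:ord}(ii), applied to the outcome $(R_0',R_1')$, a.a.s.\ $H\cup G_0\cup G_1\cup R_0$ contains a spanning $(k,r)$-cycle.

No subgraph of $R_0$ is a block, so $\PP[J\subseteq R_0]\le(Kq)^{e_J}q^{\theta c_J}$ for all $J$.
Now condition on $G_0$ and $G_1$, which are independent of $R_0$.
Apply Lemma~\ref{lem:spr}(iii) with $S=R_0$ to the family of those $G$ for which $H\cup G_0\cup G_1\cup G$ contains a spanning $(k,r)$-cycle.
This replaces $R_0$ by a third random $k$-graph with edge probability $O(q)$.

\smallskip\noindent\textbf{Case III.}
Let $X$ be the disjoint union of $\mathcal P$ and $\binom Vk$.
Let $S$ consist of the blocks, as elements of $\mathcal P$, and the edges of $R$ that lie in no block.
Let $\cF$ consist of the supersets of the possible values of $S$.
Suppose that $J$ consists of $j$ copies and $f$ edges, and that $\PP[J\subseteq S]>0$.
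Their union has $jg(s)+f$ edges, and the $f$ single edges lie in components that are not blocks.
So the union has slack at least $\theta f$, and by~\eqref{eq:spread},
\[
\PP[J\subseteq S]\le\big((Kq)^{g(s)}\big)^j\big(Kq^{1+\theta}\big)^f.
\]
By Lemma~\ref{lem:spr}(ii), we a.a.s.\ obtain a member of $\cF$ if we select copies with probability $L(Kq)^{g(s)}\log n$ and, independently, edges with probability $LKq^{1+\theta}\log n\le q$.
By Lemma~\ref{lem:cou}, the selected copies can a.a.s.\ be found in a random $k$-graph with edge probability $O(q(\log n)^{1/g(s)})=O(\hat p)$.
So two random $k$-graphs together contain a possible value of $R$, as required.
\end{proof}

\section{Preliminaries}\label{s3}

We first count edges in subgraphs of the infinite $(k,r)$-path on $\ZZ$.
Let $J$ be such a subgraph, with finite vertex set $U$.
For $u\in U$, let $\partial(u)\ge 0$ be $D$ minus the number of edges of $J$ whose last vertex is $u$.
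Then $D|U|-e_J=\sum_{u\in U}\partial(u)$.

\begin{proposition}\label{p:count}
The following hold.
\begin{enumerate}[label=\rmlabel]
\item If $|U|\ge h$, then the sum of $\partial$ over the first $h$ elements of $U$ is at least $\kappa D$.
\item If $w\notin U$, then each of the first $h$ elements $u$ of $U$ after $w$ has $\partial(u)\ge\binom{h-1}{k-2}\ge1$. If all $h$ of them exist, then together they contribute at least $(k-1)D$.
\item If $2\le|U|\le h$, then $e_J\le m(|U|-1)-1/2$.
\item If $r\le2$ and $2\le|U|<s$, then $e_J\le m(|U|-1)-\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first $h$ elements span at most $\binom hk=hD-\kappa D$ edges, which gives (i).
In (ii), at most $h-1$ of the $h$ positions before $u$ lie in $U$.
Hence $\partial(u)\ge D-\binom{h-1}{k-1}=\binom{h-1}{k-2}$, and $h\binom{h-1}{k-2}=(k-1)D$.
In (iii), each vertex is last in at most $\binom{h-1}{k-1}\le D-1$ edges and the first vertex is last in none, so $e_J\le(D-1)(|U|-1)$. This suffices because $\lambda\le1/2$.
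For (iv) we may assume that $|U|>h$.
Then (i) and~\eqref{eq:lambda} give $m(|U|-1)-e_J\ge\Lambda-\lambda(|U|-1)\ge\lambda$.
\end{proof}

Next we show that $H$ supplies enough centres.
Let $\rho(v)=\deg_H(v)/\binom{n-1}{k-1}$.
We call $v$ \emph{heavy} if $\rho(v)\ge1-\eta$, \emph{light} if $\rho(v)<\eta$, and \emph{medium} otherwise.
An edge is \emph{light} if all its vertices are light.
Separating the vertices of large degree in this way is a classical approach to small matchings~\cite{BDE}.

\begin{proposition}\label{p:supply}
Suppose that $H$ satisfies~\eqref{eq:deg} and has exactly $a-x$ heavy vertices, where $x\ge1$.
Then there are a set $M$ of medium vertices and an integer $y\ge0$ such that
\begin{enumerate}[label=\rmlabel]
\item $|M|+y\le3x/\eta$ and $(1+\eta)\sum_{v\in M}\rho(v)+y/\Lambda\ge(1+\eta/2)x$;
\item given fewer than $y$ light edges, at least $\frac{\eta x}{16k}\binom{n-1}{k-1}$ light edges are disjoint from all of them.
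\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be the sum of $\rho(v)$ over the medium vertices.
If $\mu\ge(1-\eta/4)x$, take $y=0$ and let $M$ be a minimal set of medium vertices with $\sum_{v\in M}\rho(v)\ge(1-\eta/4)x$.
This sum is at most $x+1\le2x$, so $|M|\le2x/\eta$, and (i) holds.

Otherwise, let $M$ be the set of all medium vertices and let $y=\lceil2\Lambda(x-\mu)\rceil$.
Then $|M|\le x/\eta$ and $y\le x/\eta$, and (i) follows.
The set $Y$ of light vertices has size at least $(1-3\eta^4)n$.
By~\eqref{eq:deg}, every $d$-subset of $Y$ lies in at least
\[
\binom{n-a+x-d}{k-d}-\binom{n-a-d}{k-d}\ge x\binom{n-a-d}{k-d-1}
\]
edges that contain no heavy vertex.
Sum this over the $d$-subsets of $Y$.
A light edge is counted $\binom kd$ times.
At most $\mu\binom{n-1}{k-1}$ edges meet $M$, and each is counted at most $\binom{k-1}d$ times.
Moreover,
\[
\binom{|Y|}d\binom{n-a-d}{k-d-1}\ge\Big(1-\frac\eta8\Big)\binom{k-1}d\binom{n-1}{k-1}.
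\]
Since $\binom{k-1}d/\binom kd\ge1/k$ and $x-\mu\ge\eta x/4$, the number of light edges is at least
\[
\frac1k\Big(\Big(1-\frac\eta8\Big)x-\mu\Big)\binom{n-1}{k-1}\ge\frac{x-\mu}{2k}\binom{n-1}{k-1}.
\]
Fewer than $y$ light edges meet at most $2\Lambda(x-\mu)k\eta\binom{n-1}{k-1}\le\frac{x-\mu}{4k}\binom{n-1}{k-1}$ edges, which gives (ii).
\end{proof}

\section{Proof of the Ordering Lemma and the Sparsity Lemma}\label{s4}

\subsection{The ordering lemma}
Let $\mathbf u=(u_1,\dots,u_{2h})$ be a tuple of distinct vertices other than $v$.
The $(k,r)$-path on $u_1,\dots,u_h,v,u_{h+1},\dots,u_{2h}$ has $kD$ edges through $v$.
Let $Y_v(\mathbf u)$ be the number of these that lie in $H$.
We say that $\mathbf u$ \emph{accepts} $v$ if $Y_v(\mathbf u)=kD$, so that such tuples play the role of the absorbers in~\cite{CHT}.
For a uniformly random $\mathbf u$ we have $\EE Y_v=kD\rho(v)$.
As $0\le Y_v\le kD$ and $\Lambda\le(k-1)D$, it follows that
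\begin{align}
\PP[Y_v<kD]&\le kD\eta\le\frac1{32} &&\text{if $v$ is heavy},\label{eq:heavy}\\
\PP[Y_v\ge(1+\eta)\Lambda\rho(v)]&\ge\rho(v)\Big(1-\frac{(1+\eta)\Lambda}{kD}\Big)\ge\frac\eta{2k} &&\text{if $v$ is medium}.\label{eq:medium}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:ord}]
Let $A$ consist of $a$ heavy vertices if there are that many, and of all heavy vertices otherwise.
Put $x=a-|A|$.
If $x\ge1$, take $M$ and $y$ from Proposition~\ref{p:supply}, and otherwise let $M=\emptyset$ and $y=0$.
In Case~II, let $\gamma=\frac13\big(\alpha-\frac1{s+1}\big)$ and fix a set $A^*\subseteq A$ of $\min\{|A|,\lfloor3\gamma n\rfloor\}$ \emph{spare} vertices.
In the other cases let $A^*=\emptyset$.
In all cases $a-|A^*|\ge n/\ell$.
We shall order the $n'=n-|A^*|$ vertices outside $A^*$.

We use three kinds of \emph{gadgets}:
\begin{itemize}
\item each $v\in A\setminus A^*$ is a full gadget of weight $1$;
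\item each $v\in M$ is a partial gadget of weight $(1+\eta)\rho(v)$;
\item there are $y$ further partial gadgets of weight $1/\Lambda$, called \emph{edge gadgets}.
\end{itemize}
All weights lie in $[\eta,1]$, and their sum is at least $a-|A^*|+\eta x/2$.
At most $3x/\eta$ gadgets are partial.
So the number $N$ of gadgets satisfies $n/\ell\le N\le3a/\eta$.

\smallskip\noindent\textbf{Step 1.}
Choose a uniformly random bijection $\pi$ from $\{1,\dots,N\}$ to the gadgets, and give the $i$th centre the label and weight of $\pi(i)$.
At most $6x/\eta$ indices $i$ are subject to the stronger upper bound in~\ref{A1}.
So the upper bounds on the $t_i$ sum to at least
\[
\ell\big(a-|A^*|+\eta x/2-6\xi x/\eta\big)\ge n.
\]
Each of them is at least $\ell(\eta-\xi)\ge6h^2$, and $6h^2N\le n/2\le n'$.
We can therefore choose $t_1,\dots,t_N$ satisfying~\ref{A1}, as a function of $\pi$.
This fixes the positions $z_i$.

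\smallskip\noindent\textbf{Step 2.}
For each edge gadget $\pi(i)$ in turn, choose a uniformly random ordered light edge disjoint from those already chosen.
Place it at the positions $z_i,\dots,z_i+k-1$.
By Proposition~\ref{p:supply}(ii), there are always $\Omega(xn^{k-1})$ choices.

\smallskip\noindent\textbf{Step 3.}
Call a $2h$-tuple of distinct vertices \emph{available} if it avoids $A\cup M$ and all vertices placed so far.
Throughout Steps 3 and 4, at most $5hN\le16h\eta^4n$ vertices have to be avoided, so the proportion of unavailable tuples is at most $\eta^2$.
For each remaining gadget $v=\pi(i)$ in turn, choose a uniformly random available tuple $\mathbf u$ that accepts $v$ if $v$ is heavy, or that has $Y_v(\mathbf u)\ge\Lambda\omega_i$ if $v$ is medium.
Place $v$ at $z_i$, with the two halves of $\mathbf u$ on either side.
By~\eqref{eq:heavy} and~\eqref{eq:medium}, there are always $\Omega(n^{2h})$ choices.
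Now~\ref{A2} holds.

\smallskip\noindent\textbf{Step 4 (only in Case II).}
For each $i$ in turn, choose a uniformly random available tuple that accepts at least half of the spare vertices.
Place it at the positions $z_i+h+1,\dots,z_i+3h$, and call it a \emph{socket}.
By~\eqref{eq:heavy}, each spare vertex is accepted by at least $15/16$ of the available tuples.
By Markov's inequality, at least $7/8$ of the available tuples are valid choices.
Hence, whatever happened earlier, the new socket accepts a given spare vertex with probability at least $1/2$.
By Chernoff's inequality and a union bound, a.a.s.\ every spare vertex is accepted by at least $N/4$ sockets.
At the end we condition on this event, which at most doubles the probabilities estimated below.

\smallskip\noindent\textbf{Step 5.}
Assign the remaining vertices outside $A^*$, of which there are at least $n/2$, to the remaining positions uniformly at random.

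\smallskip
We now prove (i).
Give the position $z_i+j$, where $-h\le j<z_{i+1}-z_i-h$, the \emph{address} $(i,j)$.
For each $i$, the coordinate $j$ lies in a fixed set of at most $2\ell$ integers.
We claim that for some constant $K_1$, any $t$ distinct vertices receive prescribed addresses with probability at most $(K_1/n)^t$.

Let $I$ be the set of first coordinates of the prescribed addresses, and condition on $\pi$.
A tuple chosen in Step 3 or 4 has $u\ge1$ prescribed entries with conditional probability $O(n^{-u})$.
For an edge chosen in Step 2, the corresponding bound is $O((n/x)n^{-u})$.
In Step 5, any $u$ prescribed placements occur with probability at most $(2\ee/n)^u$.
The centre placed at $(i,0)$ in Step 3 is determined by $\pi$.
So for some constant $K_2$, the probability given $\pi$ is at most
\[
(K_2/n)^t\prod_{i\in I}f_i(\pi(i)).
\]
Here $f_i(\Gamma)=n/x$ if $\Gamma$ is an edge gadget, $f_i(\Gamma)=n$ if the gadget $\Gamma$ is the vertex prescribed at $(i,0)$, and $f_i(\Gamma)=1$ otherwise.
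Since $y\le3x/\eta$, we have $\sum_\Gamma f_i(\Gamma)\le(2+3/\eta)n$.
Also, $\pi$ takes given values on $I$ with probability at most $(\ee/N)^{|I|}$.
As $N\ge n/\ell$ and $|I|\le t$, averaging over $\pi$ proves the claim.

Given $J$, order the vertices of each component so that every vertex except the first shares an edge with an earlier one.
If $J\subseteq R$, then the first vertex has one of at most $2\ell N\le 2\ell n$ addresses.
Each later vertex is within distance $h$ of an earlier one, so it has one of at most $6\ell$ addresses.
Thus $\PP[J\subseteq R]\le(6\ell K_1)^{v_J}n^{c_J-v_J}$, and (i) follows because $v_J\le ke_J$.

It remains to prove (ii) in Case II.
Every block contains a socket $(u_1,\dots,u_{2h})$.
We mark as critical one edge of the block that contains both $u_h$ and $u_{2h}$.
If a spare vertex accepted by the socket is inserted between $u_h$ and $u_{h+1}$, then the critical edge is no longer an edge of the cycle, and all the new edges lie in $H$.
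Insertions in different sockets do not interfere.

Suppose that at most $\gamma n$ critical edges are deleted.
If $A^*=A$, then there are no blocks.
Otherwise $\gamma n\le|A^*|/2$, so we can greedily insert distinct spare vertices into the sockets of the affected blocks.
Finally, $|A^*|\le n/(s\ell)\le N/4$, so the other spare vertices can be inserted greedily into unused sockets that accept them.
This gives a spanning $(k,r)$-cycle in $H\cup R'$.
\end{proof}

\subsection{The sparsity lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spa}]
Define
\[
\begin{aligned}
w_i&=(k-1)D, &\sigma_i&=w_i-\lambda(t_i-1) &&\text{if $z_i$ is full},\\
w_i&=\Lambda\omega_i, &\sigma_i&=w_i-\lambda t_i &&\text{if $z_i$ is partial}.
\end{aligned}
\]
For a partial centre, \ref{A1} and~\eqref{eq:small} give $\lambda t_i\le(\Lambda+2\lambda)(\omega_i-\xi)\le w_i-\xi/2$.
For a full centre, \eqref{eq:lambda} gives $\sigma_i\ge0$ if $r\ge3$, and $\sigma_i\ge1-\lambda$ if $r\le2$. Hence
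\begin{equation}\label{eq:sigma}
\sigma_i\ge0\quad\text{if } r\ge3,\qquad\qquad\sigma_i\ge\xi/2\quad\text{if } r\le2.
\end{equation}
Let $U$ be the vertex set of $J$, and note that it contains no full centre.
By Proposition~\ref{p:count}(iii), we may assume that $|U|>h$.
Put $b=h^2+h$, so that $(2b+2)\lambda\le\xi/4$ by~\eqref{eq:small}.

Suppose first that $U$ misses some $h$ consecutive positions.
No edge of $J$ crosses them, so we may regard $J$ as a subgraph of the path on $\ZZ$, with the centres extended periodically.
As $J$ is connected, consecutive elements of $U$ differ by at most $h$.
Call $z_i$ \emph{inner} if $\min U+b\le z_i\le\max U-b$.
We claim that for every inner centre,
\begin{equation}\label{eq:charge}
\sum_{u\in U\cap[z_i-h,\,z_i+b]}\partial(u)\ge w_i.
\end{equation}
If $[z_i-h,z_i+h]\subseteq U$, then $z_i$ is partial, and the edges deleted at $z_i$ already contribute $w_i$.
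Otherwise, take $w\in[z_i-h,z_i+h]\setminus U$.
The first $h$ elements of $U$ after $w$ lie in $(w,w+h^2]$, and by Proposition~\ref{p:count}(ii) they contribute at least $(k-1)D\ge w_i$.
This proves~\eqref{eq:charge}.

The intervals in~\eqref{eq:charge} are pairwise disjoint, and they avoid the first $h$ elements of $U$.
Relabel the centres so that $z_0$ is the last one before $\min U+b$.
Then the inner centres are $z_1,\dots,z_j$ for some $j\ge0$. Suppose that $f$ of them are full.
Proposition~\ref{p:count}(i) and the inclusion $U\subseteq(z_0-b,z_{j+1}+b)$ give
\[
D|U|-e_J\ge\kappa D+\sum_{i=1}^jw_i\qquad\text{and}\qquad|U|\le\sum_{i=0}^jt_i+2b-f.
\]
Since $\slack(J)=(D|U|-e_J)-D-\lambda(|U|-1)$, we obtain
\begin{equation}\label{eq:slack}
\slack(J)\ge(\kappa-1)D-\lambda t_0-2b\lambda+\sum_{i=1}^j\sigma_i.
\end{equation}
Here $\lambda t_0\le\Lambda+2\lambda$.
If $r\ge3$, then $(\kappa-1)D\ge\Lambda+1$, so $\slack(J)\ge1-\xi/4\ge1/2$.

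Now let $r\le2$, so that $(\kappa-1)D=\Lambda$.
The first three terms in~\eqref{eq:slack} sum to at least $-\xi/4$.
If $z_0$ and $z_1$ are not both full, then they sum to at least $3\xi/4$, by~\ref{A1}.
So by~\eqref{eq:sigma} we have $\slack(J)\ge(j+1)\xi/8$, unless $j=0$ and both $z_0$ and $z_1$ are full.
This suffices, because $e_J\le D|U|\le2D\ell(j+1)$.

In the remaining situation $e_J\le2D\ell$, so it is enough to show that $J$ is a block or $\slack(J)\ge\lambda$.
If $|U|<s$, this is Proposition~\ref{p:count}(iv).
Suppose that $|U|\ge s$ and $U$ is not an interval, and take $w\notin U$ between two elements of $U$.
Reflecting if necessary, we may assume that at least $h$ elements of $U$ precede $w$.
The first element after $w$ has $\partial\ge1$, so $D|U|-e_J\ge\kappa D+1$.
This improves~\eqref{eq:slack} by $1$, and $\slack(J)\ge1-\xi/4$.
Finally, if $U$ is an interval and $|U|\ge s$, then $U$ consists of exactly $s$ positions between $z_0$ and $z_1$.
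Then either $J$ is the block, whose slack is $0$, or $\slack(J)\ge1$.

We are left with the case that $U$ meets every set of $h$ consecutive positions, so that $|U|\ge n/(3h)$.
Define $\partial$ using the cyclic order.
The proof of~\eqref{eq:charge} now applies to every centre, and $|U|$ is at most $\sum_it_i$ minus the number of full centres.
Hence $\slack(J)\ge\sum_{i=1}^N\sigma_i-D$.
For $r\ge3$ this is at least $-D$.
For $r\le2$ it is at least $N\xi/2-D$, which suffices because $N\ge n'/\ell$ and $e_J\le Dn'$.
\end{proof}

\section{Proof of the Sprinkling Lemma and the Coupling Lemma}\label{s5}

\subsection{The sprinkling lemma}
With $X$, $\cF$ and $S$ as in Lemma~\ref{lem:spr}, define
\[
\tau(W)=\min\{|T|\colon T\subseteq S,\ T\cup W\in\cF\},
\]
where $\min\emptyset=\infty$.
Thus $\tau(W)=0$ exactly when $W\in\cF$.
The next statement describes one round of sprinkling.
Its proof is the planting argument of Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ}, applied to minimal fragments as in Park and Pham~\cite{ParkPham}.

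\begin{proposition}\label{p:round}
Let $S,W_0,W$ be independent random subsets of $X$, where $W$ contains each $x$ independently with probability $p_x>0$.
Write $p_J=\prod_{x\in J}p_x$.
Suppose that every set $T$ with $|T|\le b$ and $\PP[T\subseteq S]>0$ satisfies
\[
\sum_{J\subseteq T,\ |J|>t}\frac{\PP[J\subseteq S]}{p_J}\le\epsilon.
\]
Then $\PP[\tau(W_0)\le b\text{ and }\tau(W_0\cup W)>t]\le2\sqrt\epsilon$.
\end{proposition}

\begin{proof}
Condition on $W_0$.
Whenever $\tau(W_0)\le b$, choose a set $T\subseteq S$ attaining the minimum, as a function of $S$.
Let $\nu(T)$ be the probability that $T$ is chosen.
Then $\nu$ has total mass at most $1$, and $\sum_{T\supseteq J}\nu(T)\le\PP[J\subseteq S]$ for all $J$.
Put $Z(Y)=\sum_{T'\subseteq Y}\nu(T')/p_{T'}$.
For fixed $T$, the set $T\cup W$ is distributed as $W$ conditioned to contain $T$. Therefore
\[
\sum_T\nu(T)\,\PP\big[Z(T\cup W)\le\sqrt\epsilon\,\big]=\EE\big[Z(W)\mathbf 1_{Z(W)\le\sqrt\epsilon}\big]\le\sqrt\epsilon.
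\]
Suppose that $T$ is chosen and that $\tau(W_0\cup W)>t$.
Every $T'\subseteq T\cup W$ with $\nu(T')>0$ satisfies $(T\cap T')\cup W\cup W_0\in\cF$, and so $|T\cap T'|>t$.
Hence $Z(T\cup W)$ equals
\[
Z_T=\sum_{T'\colon|T\cap T'|>t}\frac{\nu(T')}{p_{T'}}\mathbf 1_{T'\setminus T\subseteq W}.
\]
For fixed $T$ we have $\EE Z_T=\sum_{T'\colon|T\cap T'|>t}\nu(T')/p_{T\cap T'}\le\epsilon$.
So $\PP[Z_T>\sqrt\epsilon\,]\le\sqrt\epsilon$ by Markov's inequality, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spr}]
We apply Proposition~\ref{p:round} in independent rounds, with $W_0$ the union of the earlier rounds.
At the start, $\tau(\emptyset)\le Dn$ whenever $S\in\cF$.

For (i) and (ii), take $p_x=64q_x$ and $t=b/2$.
We may take $\epsilon=2^b64^{-b/2}=4^{-b}$, so one round reduces the bound on $\tau$ from $b$ to $b/2$, except with probability $2^{1-b}$.
A bounded number of rounds gives (i).
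After $O(\log n)$ rounds we reach $b\le\sqrt{\log n}$, with total failure probability $o(1)$.
In one last round, take $p_x=q_x\log n$ and $t=0$.
Then $\epsilon=(1+1/\log n)^{\sqrt{\log n}}-1=o(1)$, which gives (ii).

For (iii), take $p_x=p=4\ee k^2DKq$.
Let $T$ be as in Proposition~\ref{p:round}.
Its line graph has maximum degree at most $k^2D$, so $T$ has at most $b(\ee k^2D)^j$ connected subgraphs with $j$ edges.
Splitting $J$ into components, we get
\[
\sum_{J\subseteq T}2^{e_J}\frac{\PP[J\subseteq S]}{p^{e_J}}\le\exp\Big(bn^{-\beta}\sum_{j\ge1}2^{-j}\Big)=\exp(bn^{-\beta}).
\]
If $b\ge n^{2\beta/3}$, take $t=bn^{-\beta/2}\ge n^{\beta/6}$ and $\epsilon=2^{-t}\exp(bn^{-\beta})=o(1)$.
If $b<n^{2\beta/3}$, take $t=0$ and $\epsilon=\exp(bn^{-\beta})-1=o(1)$.
So a bounded number of rounds brings $\tau$ to $0$, except with probability $o(1)$.
None of these estimates depends on $\cF$.
\end{proof}

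\subsection{The coupling lemma}
Riordan~\cite{Riordan} proved such a coupling for strictly $1$-balanced graphs.
We use his testing procedure, and give a short proof of the hypergraph statement that we need.

\begin{proof}[Proof of Lemma~\ref{lem:cou}]
Let $G$ and $G'$ be independent copies of $G^{(k)}(n,p)$.
For $Q,Q'\in\mathcal P$, write $Q'\sim Q$ if they are distinct and share an edge.
Let $N_Q$ be the number of $Q'\sim Q$ contained in $Q\cup G\cup G'$.
We first show that $\PP[N_Q>B]\le n^{-3s}$ for some constant $B$.

Fix a large integer $j$.
If $N_Q$ is large enough, then by the pigeonhole principle and the Erd\H os--Rado sunflower lemma, there are $j$ such copies whose vertex sets are distinct, have the same intersection with $V(Q)$, and form a sunflower.
Its kernel $Y$ contains this intersection, so $y=|Y|$ satisfies $2\le y<s$.
By Proposition~\ref{p:count}(iv), each of the copies has at least $m(s-y)+\lambda$ edges not contained in $Y$.
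These edges lie in $G\cup G'$, and they are different for different copies.
The probability that such a configuration exists is at most
\[
\sum_{y=2}^{s-1}n^y\Big(s!\,n^{s-y}(2p)^{m(s-y)+\lambda}\Big)^j\le n^s\Big(s!\,(2\log n)^{g(s)}q^\lambda\Big)^j,
\]
which is at most $n^{-3s}$ for a suitable constant $j$.

For a $k$-graph $\Gamma$, put $f_Q(\Gamma)=\sum_{Q'\sim Q}p^{|Q'\setminus(Q\cup\Gamma)|}$.
Then $f_Q(G)=\EE[N_Q\mid G]\le B+n^s\,\PP[N_Q>B\mid G]$.
By Markov's inequality and a union bound, a.a.s.
\begin{equation}\label{eq:good}
f_Q(G)\le B+1\quad\text{for all } Q\in\mathcal P.
\end{equation}

Mark each member of $\mathcal P$ independently with probability $2\zeta$, where $\zeta=1/(4B+4)$.
Go through $\mathcal P$ in a fixed order, and for each $Q$ reveal only whether the event $E_Q=\{Q\subseteq G\text{ and $Q$ is marked}\}$ holds.
When we reach $Q$, let $\Gamma\subseteq G$ be the union of the earlier copies with a positive answer.
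Let $\PP_\Gamma$ be the product measure in which the edges of $\Gamma$ are present.
Let $\mathcal D_1$ and $\mathcal D_0$ be the intersections of the earlier negative answers for copies with $Q'\sim Q$ and with $Q'\not\sim Q$, respectively.
The event $E_Q$ is independent of $\mathcal D_0$.
So by Harris' inequality, the conditional probability of $E_Q$ given the earlier answers is
\[
\pi_Q=\PP_\Gamma[E_Q\mid\mathcal D_0\cap\mathcal D_1]\ge\PP_\Gamma[E_Q]\,\PP_\Gamma[\mathcal D_1\mid E_Q\cap\mathcal D_0]\ge2\zeta p^{g(s)}\big(1-2\zeta f_Q(\Gamma)\big).
\]
If $\pi_Q\ge\zeta p^{g(s)}$, put $Q$ into $\mathcal Q$ when $E_Q$ holds and an independent coin with success probability $\zeta p^{g(s)}/\pi_Q$ succeeds.
Otherwise, put $Q$ into $\mathcal Q$ with probability $\zeta p^{g(s)}$, independently of everything else.
Either way, $Q$ is included with conditional probability $\zeta p^{g(s)}$, so $\mathcal Q$ has the required distribution.
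Since $f_Q(\Gamma)\le f_Q(G)$, the second rule is never used when~\eqref{eq:good} holds.
In that event all members of $\mathcal Q$ lie in $G$.
\end{proof}

\section{Proof of the Lower Bounds}\label{s6}

For Cases II and III we follow the arguments given for squares of cycles in~\cite{BPSS}.
The probabilistic inequalities used here can be found in~\cite{JLR}.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume that $p=c\hat p$, with $c>0$ small.
Let $G=G^{(k)}(n,p)$, let $A$ be the set of $a$ vertices defining $H_{n,a}$, and let $B=V\setminus A$.
In a spanning $(k,r)$-cycle of $H_{n,a}\cup G$, all edges inside $B$ belong to $G$.

\smallskip\noindent\textbf{Case I.}
At least $Dn-kDa\ge D(1-k\alpha)n-kD$ edges of the cycle lie inside $B$.
They are determined by the set of positions of $A$ and the ordering of $B$.
So the probability that a cycle exists is at most
\[
2^nn^{(1-\alpha)n}p^{D(1-k\alpha)n-kD}=2^nc^{D(1-k\alpha)n}p^{-kD}=o(1).
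\]

\smallskip\noindent\textbf{Case II.}
The cycle contains $\lfloor n/s\rfloor$ disjoint copies of $P_s$.
At least $t=\lceil\beta n\rceil$ of them avoid $A$, where $\beta=(1/s-\alpha)/2$.
The probability that $G$ contains $t$ disjoint copies is at most $(n^sp^{g(s)})^t/t!\le(\ee c^{g(s)}/\beta)^t=o(1)$.

\smallskip\noindent\textbf{Case III.}
Let $\beta=\lambda/(3m)$.
The expected number of copies of $P_{s+1}$ in $G$ is at most $n^{s+1}p^{g(s)+D}\le nq^\lambda\log^2n$.
So a.a.s.\ there are at most $n^{1-2\beta}$ of them.

Call a vertex \emph{uncovered} if it lies in no copy of $P_s$ in $G$.
The expected number $\mu$ of copies through a given vertex is at most $sc^{g(s)}\log n\le\frac\beta2\log n$.
By Harris' inequality, a vertex is uncovered with probability at least $(1-o(1))\ee^{-\mu}$.
For two given vertices, the expected number of copies containing at least one of them is $2\mu-o(1)$.
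By Proposition~\ref{p:count}(iv), the expected number of pairs of distinct such copies that share an edge is $O(q^\lambda\log^2n+p\log n)=o(1)$.
By Janson's inequality, both vertices are uncovered with probability at most $(1+o(1))\ee^{-2\mu}$.
Chebyshev's inequality now shows that a.a.s.\ at least $n^{1-\beta}$ vertices of $B$ are uncovered.

Suppose that both events hold and that a cycle exists.
The vertices of $A$ cut it into segments with $b_1,\dots,b_a\ge0$ vertices, where $\sum_ib_i=n-a\ge sa-s-1$.
Each segment spans a $(k,r)$-path in $G$, so $\sum_i\max\{b_i-s,0\}\le n^{1-2\beta}$.
Hence at most $n^{1-2\beta}+s+1$ segments have fewer than $s$ vertices.
These segments must contain all uncovered vertices of $B$, which is impossible.
\end{proof}

The last proof uses random colourings of a kind that is familiar from codegree Tur\'an problems; see~\cite{CN}.

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
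(i) The interval is nonempty because $r(h+1)-h-r^2=(k-2)(r-1)>0$.
Place the $a$ special vertices of $H_{n,a}$ at the positions $\lfloor in/a\rfloor$.
Any $h+1$ consecutive positions contain at least $r$ of them, and hence at most $k-1$ other vertices.
So $H_{n,a}$ contains a spanning $(k,r)$-cycle.

Now colour the $(k-1)$-subsets of $\{1,\dots,n\}$ by a uniformly random map $\chi$ with $r$ colours.
Let $e=\{v_1<\dots<v_k\}$ be an edge if $\chi(e\setminus\{v_1\})\ne\chi(e\setminus\{v_2\})$.
There is no clique on $h+1$ vertices, since adding each of its first $r+1$ vertices to its last $k-2$ vertices would give $r+1$ different colours.
Choose $0<\beta<1/(h+1)$ with $1-(1-\beta)/r>\alpha$, and add all edges that meet a fixed set of $\lfloor\beta n\rfloor$ vertices.
Given the colour of a $(k-1)$-set, its extensions are edges independently.
So by Chernoff's inequality, a.a.s.\ the minimum codegree is at least $\alpha n$.
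In any cyclic ordering, some $h+1$ consecutive vertices avoid the fixed set, and they do not span a clique.

(ii) If $pn\to\infty$, then by~\cite{DF} a.a.s.\ the random $k$-graph has a tight cycle through the $n-a\le ka$ vertices outside the special set.
Insert the special vertices so that every $k+1$ consecutive vertices include one of them.
This gives a spanning $(k,2)$-cycle.

For the second statement, take independent uniformly random $2$-colourings $\chi_1,\chi_4,\chi_7$ of the $(k-1)$-sets.
Let $e=\{v_1<\dots<v_k\}$ be an edge of $H$ if $\chi_i(e\setminus\{v_i\})\ne\chi_i(e\setminus\{v_{i+1}\})$ for all $i\in\{1,4,7\}$.
As before, a.a.s.\ $\delta_{k-1}(H)\ge(1/8-o(1))n$, and we fix such an $H$.
Consider vertices $u_1<\dots<u_{k+1}$ and $i\in\{1,4,7\}$.
The three $k$-sets obtained by removing one of $u_i,u_{i+1},u_{i+2}$ cannot all be edges.
Indeed, the three $(k-1)$-sets obtained by removing two of these vertices would then have different colours under $\chi_i$.
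So every $(k+1)$-set contains at least three non-edges of $H$.
Each edge of a $(k,2)$-cycle lies in at most two sets of $k+1$ consecutive vertices, so every spanning $(k,2)$-cycle has at least $3n/2$ edges outside $H$.
The probability that $H\cup G^{(k)}(n,p)$ contains one is therefore at most $n!\,p^{3n/2}=o(1)$.
\end{proof}

\end{document}
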